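# Identifying Auctions with Unrestricted Heterogeneity and Unknown Participation from Order Statistics

Claude

*Autonomous unpublished manuscript*

## Abstract

We identify symmetric auction models in which unobserved heterogeneity has any dimension, and the number of bidders is unobserved and may depend on it arbitrarily. Suppose $k$ bids are complete for the heterogeneity and the upper tails of the bid distributions are distinct. Generic models of every dimension satisfy both conditions with $k=1$. Then $2k+2$ consecutive losing bids determine the joint law of the value distribution and the number of bidders. When that number is known, the $2k+1$ lowest or highest bids suffice. Both counts are sharp, and both conditions restrict only the true model. We also show that any three consecutive order statistics identify a generic model with continuous densities and a known number of at least four bidders. The results yield consistent estimation without tuning parameters.

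## 1 Introduction

Auctioned items differ in ways that bidders see and the analyst does not. There is little reason for this unobserved heterogeneity (UH) to be one-dimensional. A hidden feature may raise all values, spread them apart, or attract more bidders. Each effect has different consequences for the reserve price.

The available data are also incomplete. An ascending auction never reveals the winner's value, and many auctioneers publish only the leading bids. Online, even the number of bidders is unknown, because those who arrive after the price has passed their values leave no record. Luo, Sang, and Xiao (2022) study continuous nonseparable UH with such incomplete bids. They use three consecutive order statistics, and they require a scalar UH, a monotone mean and a known number of bidders. Their injectivity conditions must hold in every candidate model.

Our contribution has three parts. First, we remove the restrictions on the form of UH and on participation. The object we identify is the joint law of a random bid distribution and a random number of bidders. In the leading case, the second through fifth highest bids determine this law. The true model must satisfy a completeness condition and a distinctness condition. Competing models need satisfy neither. When one bid is not complete for the UH, we allow $k$ bids to be jointly complete and use $2k+2$ order statistics. This covers finite mixtures without a rank condition, as well as unknown exponential families.

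Second, we treat a known number of bidders. Here the $2k+1$ lowest or highest bids identify the model among *all* conditionally i.i.d. models. For generic continuous densities, any three consecutive order statistics suffice, whatever the dimension of UH.

Third, we prove that the counts $2k+2$ and $2k+1$ cannot be reduced. We also construct a consistent estimator and a confidence set that is valid in finite samples whether or not completeness holds.

### Literature Review

Haile and Kitamura (2019) survey the methods for UH in auctions. With unordered bids, separable UH is handled by deconvolution (Krasnokutskaya, 2011). Nonseparable UH is handled by spectral decomposition (Hu and Schennach, 2008; Hu, McAdams, and Shum, 2013).

Athey and Haile (2002) raised the question of identification from order statistics. Cho, Luo, and Xiao (2024) and Luo (2026) answer it for additive UH and a known number of bidders. Song (2004) allows an unknown number of bidders but no UH, and we borrow her device of conditioning on a lower bid. Freyberger and Larsen (2022) allow both, using separability and observed reserve prices. Mbakop (2021) and Luo and Xiao (2023) allow both when UH is finite. We know of no earlier result that combines continuous nonseparable UH with an unknown number of bidders.

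The closest mathematical results concern unordered samples. Vandermeulen and Scott (2019) show that $2K$ observations determine a $K$-component mixture among all finite mixtures, and that four suffice under linear independence. Newman (2026) shows that four observations determine a general complete mixture and that three need not. His proof starts from an isometry between the true and the competing model, as ours does, and then uses fourth moments. Order statistics supply only some of those moments. Our main new step extracts the missing information from the *censored* bids, through the equality case of an operator Jensen inequality. The tools behind it are the parallel sum of Anderson and Duffin (1969) and the equality arguments of Petz (1986), although our proof is elementary and self-contained.

Section 2 states the identification results, Section 3 discusses estimation, and Section 4 concludes. The supplement proves every result.

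## 2 Main Identification Results

An auction has $N$ bidders and an unobserved characteristic $\mathtt T$ of any dimension. Bids are normalized to lie in $[0,1]$. Write $F=F(\cdot\mid\mathtt T)$ for the conditional bid distribution and $S=1-F$, so that $S(y)=1$ for $y<0$. Since $\mathtt T$ affects bids only through $S$, we treat $S$ itself as the UH. It is a random element of the set $\mathcal S$ of survival functions on $[0,1]$, which carries the weak topology.

**Assumption 1** (Conditional Independence). Given $(S,N)$, the $N$ bids are i.i.d. with survival function $S$.

A *model* is a law $P$ of $(S,N)$. When $N=n$ is known, it is simply a law of $S$. A *rival* $P'$ is a model that satisfies Assumption 1 and gives the observed order statistics the same distribution as $P$. An expectation is *matched* if it takes the same value under $P$ and $P'$.

When $S(x)>0$, let
$$S_x(y)=\min\{1,\;S(y)/S(x)\}$$
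be the survival function of a bid given that it exceeds $x$. The next two assumptions apply to the true model only.

**Assumption 2** (Completeness of Order $k\ge1$). There are cutoffs $c_0<c$ with $S(c)>0$ almost surely such that any integrable $g$ satisfying
$$E\Big[g(S)\prod_{i=1}^k S_{c_0}(y_i)\Big]=0\quad\text{for all }y_1,\dots,y_k\in[c_0,c]$$
is zero almost surely.

**Assumption 3** (Distinct Tails). The map $S\mapsto S_c$ is one-to-one on a Borel set of probability one.

Assumption 2 says that $k$ bids, drawn above $c_0$ and censored at $c$, are complete for the UH. Some condition of this kind is unavoidable. If a bounded nonzero $g$ is orthogonal to all products of $n$ values of $S$, then $(1+\varepsilon g)P$ is a rival for small $\varepsilon$, even when all $n$ bids are observed. Assumption 3 says that different types have different bid distributions above $c$.

**Proposition 1.** *Assumptions 2 and 3 hold in each of the following cases.*

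*(i) There are $K\ge 2$ types with $S(c)>0$. Their functions $S_{c_0}$ are distinct on $[c_0,c]$, and their functions $S_c$ are distinct. One may take $k=K-1$, or $k=1$ if the $S_{c_0}$ are linearly independent on $[c_0,c]$.*

*(ii) The conditional densities are proportional to $f_0(y)e^{\theta\cdot v(y)}$, with $\theta$ in a compact subset of $\mathbb R^d$. Here $f_0$ is positive and continuous, $v$ is $C^1$, and $1,v_1,\dots,v_d$ are linearly independent on every interval. One may take $k=d$ and any $0<c_0<c<1$.*

*(iii) Fix $d\ge1$ and $0\le j\le\infty$. The density $f(y\mid\tau)$ belongs to a certain residual subset of the positive $C^j$ conditional densities on $[0,1]\times[0,1]^d$, and $\mathtt T$ has any law. One may take $k=1$ and any $0<c_0<c<1$.*

A residual set is one that contains a countable intersection of open dense sets. In case (ii), the analyst need not know $f_0$ or $v$, nor that the family is exponential.

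Let $X_{1:n}\le\dots\le X_{n:n}$ be the ordered bids. Let $\mathcal P_j(z)$ be the polynomials of degree at most $j$ in the variables $\{S(y):y\le z\}$. The first lemma lists the moments that order statistics reveal.

**Lemma 1.** *Let $q\ge1$.*

*(i) If $n=2k+q$, the law of $(X_{1:n},\dots,X_{2k+1:n})$ determines*
$$E[\,p\,S(z)^q\,],\qquad z\in\mathbb R,\quad p\in\mathcal P_{2k}(z).\tag{1}$$

*(ii) If $n=a+1+q$ with $a\ge1$, the law of $(X_{a:n},X_{a+1:n},X_{a+2:n})$ determines*
$$E[F(x)^a\,p\,S(z)^q],\qquad x\le z,\quad p\in\operatorname{span}\{1,F(y):x\le y\le z\}.\tag{2}$$

The second lemma drives all of our identification theorems.

**Lemma 2.** *Let $k\ge1$ and $q\ge2$. Let $P$ and $P'$ be finite measures on $\mathcal S$ with the same moments (1). Suppose that for some $c$:*

*(a) $S(c)>0$ holds $P$-almost everywhere;*

*(b) $\mathcal P_k(c)$ is dense in $L^2(P)$;*

*(c) $S=\Phi(S_c)$ holds $P$-almost everywhere for some Borel map $\Phi$.*

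*Then $P'=P$.*

The idea is as follows. Consider a penalized least squares criterion whose values on polynomials are given by (1). In the true model, polynomials approach its pointwise minimum, by completeness. In a rival they could fall short. However, a suitable average of the pointwise minima over the penalty equals $E[S(c)S(z)^{q+1}]$, which is observed. So there is no shortfall, and this forces the rival to reproduce every function of the true UH.

**Theorem 1.** *Suppose that $n\ge2k+2$ is known and Assumptions 1–3 hold. Then the $2k+1$ lowest bids identify $P$ among all models.*

Replacing each bid $X$ by $1-X$ gives the same conclusion for the $2k+1$ highest bids, under the reflected assumptions. With $k=1$, Theorem 1 therefore applies to the three most competitive bids in a first-price sale or procurement. Rivals may have atoms, arbitrary supports and infinite-dimensional UH.

### Unknown and Endogenous Participation

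Now let $N$ be unobserved, and let $Y_j$ denote the $j$th highest bid. Fix $q\ge2$ and put $L=q+2k+1$. We consider the population of auctions with at least $L$ bids. The analyst observes the $2k+2$ losing bids $Y_q,\dots,Y_L$.

**Assumption 4** (Common Lower Bound). Almost surely, $N\ge L$, $S$ is continuous on $\mathbb R$, and $S(x)<1$ for all $x>0$.

The lower bound $0$ may be a binding reserve price, in which case $N$ counts the bidders whose values exceed it. Rivals must share this bound. Otherwise, when $N>L$, one could absorb the lowest bid into the UH and obtain an equivalent model with $N-1$ bidders.

**Theorem 2.** *Suppose Assumptions 1–4 hold with $c_0>0$. Then $(Y_q,\dots,Y_L)$ identifies the joint law of $(S,N)$ among all models satisfying Assumptions 1 and 4.*

The proof has three steps. On the observable event that exactly $L-1$ bids exceed $x$, those bids form an auction of known size with survival function $S_x$, and Lemma 2 applies. Letting $x$ fall to zero recovers $S$. Finally, the probability of the event is a power series in $F(x)$, whose coefficients give the law of $N$ given $S$.

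In an ascending auction, dropout prices equal values. In a first-price auction with risk-neutral bidders who know $(\mathtt T,N)$, we include $N$ in $\mathtt T$. Under the regularity conditions of Guerre, Perrigne, and Vuong (2000), the conditional bid quantile function $\beta$ then gives the value quantile function $\beta(\alpha)+\alpha\beta'(\alpha)/(N-1)$. This yields the following consequence.

**Corollary 1.** *In either format, the conditions of Theorem 1 or Theorem 2 identify the joint law of the value distribution and the number of bidders.*

### Any Three Consecutive Order Statistics

For interior ranks and $k=1$, Theorem 2 uses four bids. When $n$ is known, one of them can generically be dropped.

A *contrast at $t$ of width $\delta$* is a finite sum $\ell=\sum_i\gamma_iF(x_i)$ with $x_i\in[t,t+\delta]$ and $\sum_i\gamma_i=0$. Its *size* is $\Gamma=\sum_i|\gamma_i|$.

**Assumption 5** (Local Contrasts). For every $t$ in a dense subset of $(0,1)$, there are contrasts $\ell_j$ at $t$ such that $\delta_j\to0$, $\Gamma_j^2\delta_j^3\to0$, and $\ell_j\to S(t)$ in $L^2(P)$.

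Call a model *regular* if, for some $M<\infty$, its conditional densities exist and lie between $1/M$ and $M$ almost surely.

**Theorem 3.** *Suppose that $n\ge4$ is known and that $P$ is regular and satisfies Assumptions 1–3 and 5 with $k=1$. Then any three consecutive order statistics that exclude the highest bid identify $P$ among all regular models.*

*Moreover, for each $d$ there is a residual set of positive continuous conditional densities on $[0,1]\times[0,1]^d$ for which any three consecutive order statistics identify $P$ among regular models, whatever the law of $\mathtt T$.*

Assumption 5 is a roughness condition. If the densities are uniformly Lipschitz, it forces a nonrandom hazard rate and hence rules out UH. For smooth models and interior ranks, we therefore rely on Theorem 2. Luo, Sang, and Xiao (2022) work with three interior bids under operator conditions on all candidate models. Our assumptions and theirs are not nested, and we do not use their theorem.

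### The Number of Order Statistics

The counts in Theorems 1 and 2 are the best possible under our assumptions.

**Theorem 4.** *Fix $k\ge1$. In each of the following cases, some model with smooth positive densities satisfies Assumptions 1–3 with order $k$ and has a distinct rival with smooth positive densities.*

*(i) The number $n$ is known and arbitrary, and at most $2k$ order statistics of any ranks are observed.*

*(ii) The number $n\le2k+1$ is known, and all bids are observed.*

*(iii) The number $N$ is unknown, and the $2k+1$ highest losing bids $Y_2,\dots,Y_{2k+2}$ are observed. Both models satisfy Assumption 4 with $L=2k+3$.*

In particular, under one-bid completeness, exactly four leading dropout prices are needed in an ascending auction with unknown participation.

## 3 Minimum Distance Estimation

Because rivals need not be complete, estimation need not impose completeness either. Suppose that $D$ order statistics are observed in each of $m$ independent auctions. Let $H_P$ be their distribution function under $P$, and let $\widehat H_m$ be its empirical counterpart. Let $\|\cdot\|$ be the $L^2$ norm under the uniform distribution on $[0,2]^D$. For a weakly compact set $\mathcal M$ of models and $\alpha\in(0,1)$, define
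$$\widehat P_m\in\arg\min_{P\in\mathcal M}\|H_P-\widehat H_m\|,\qquad \mathcal C_m=\big\{P\in\mathcal M:\|H_P-\widehat H_m\|\le(4\alpha m)^{-1/2}\big\}.$$

**Theorem 5.** *For every true model $P_0\in\mathcal M$ and every $m$, the set $\mathcal C_m$ contains $P_0$ with probability at least $1-\alpha$. If $P_0$ is identified within $\mathcal M$, then almost surely $\widehat P_m\to P_0$ weakly and $\mathcal C_m$ is eventually contained in every weak neighborhood of $P_0$.*

Under Theorem 1, $\mathcal M$ may be the set of *all* models. The estimator then solves a convex problem with no sieve, bandwidth or smoothness bound. Under Theorems 2 and 3, one may take all models with densities between $1/M$ and $M$ and with $N$ in the relevant bounded range.

## 4 Conclusion

A few consecutive bids identify an auction model with UH of any dimension and with unobserved, endogenous participation. The number of bids required is governed by the order of completeness, and the counts in Theorems 1 and 2 are sharp. We have not obtained convergence rates or treated nonconsecutive ranks. It also remains open whether Assumption 5 can be removed from Theorem 3.

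# Supplement

## S.1 Identification Proofs

### S.1.1 Proof of Proposition 1

(i) Assumption 3 is immediate, and so is Assumption 2 under linear independence. In general, fix a type $i$. For each other type $j$, choose $y_j\in[c_0,c]$ with $S^i_{c_0}(y_j)\ne S^j_{c_0}(y_j)$. The polynomial
$$\prod_{j\ne i}\{S_{c_0}(y_j)-S^j_{c_0}(y_j)\}$$
is nonzero only at type $i$. Since $S_{c_0}(c_0)=1$, it lies in the span of the products in Assumption 2 with $k=K-1$. Hence $g$ vanishes at type $i$.

(ii) Differentiate the equation in Assumption 2 once in each $y_i$. This gives
$$\int e^{\theta\cdot\sum_iv(y_i)}\,\sigma(d\theta)=0,\qquad y_1,\dots,y_d\in(c_0,c),$$
where $\sigma$ is the law of $\theta$ multiplied by $g$ and by a bounded positive function.

The derivatives $v_1',\dots,v_d'$ are linearly independent on $(c_0,c)$. So the map $(y_i)\mapsto\sum_iv(y_i)$ has a nonsingular Jacobian somewhere, and its image contains an open set. The Laplace transform of $\sigma$ is entire, so $\sigma=0$ and $g=0$.

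If $\theta$ and $\theta'$ give the same $S_c$, then $(\theta-\theta')\cdot v$ is constant on $(c,1)$. Thus $\theta=\theta'$.

(iii) Fix a closed rational interval $I\subset(0,1)$, a polynomial $\psi(\tau)$ with rational coefficients, and an integer $i\ge1$. Let $O$ be the set of densities for which some continuous $\gamma$ satisfies
$$\sup_\tau\Big|\int_I\gamma(y)f(y\mid\tau)\,dy-\psi(\tau)\Big|<1/i.$$
This set is open.

To see that it is dense, approximate $f$ in $C^j$ by its Bernstein polynomial in $\tau$. The approximant $\tilde f$ is a positive conditional density, and the functions $\tilde f(\cdot\mid\tau)$ on $I$ span a finite-dimensional space $V$. Choose a smooth $\eta\notin V$ supported in $I$ with $\int\eta=0$. Choose a continuous $\gamma$ orthogonal to $V$ with $\int_I\gamma\eta=1$. For small $\varepsilon>0$, the density $\tilde f+\varepsilon\eta\psi$ lies in $O$, with weight $\gamma/\varepsilon$.

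Let $f$ lie in all of these countably many sets. Since the polynomials $\psi$ are dense in $C([0,1]^d)$, no nonzero finite signed measure $\sigma$ satisfies
$$\int f(y\mid\tau)\,\sigma(d\tau)=0\quad\text{for all $y$ in some interval.}\tag{S1}$$
Taking $\sigma(d\tau)=g\,P(d\tau)/S(c_0\mid\tau)$ gives Assumption 2. Taking for $\sigma$ the difference of point masses at $\tau$ and $\tau'$, with weights $1/S(c\mid\tau)$ and $1/S(c\mid\tau')$, gives Assumption 3. Condition (S1) is symmetric under reflection, so the reflected assumptions hold as well. ∎

### S.1.2 Proof of Lemma 1

(i) Because $S(y)=1$ for $y<0$, it suffices to treat $p=\prod_{i=1}^{2k}S(y_i)$ with $y_i\le z$. Then (1) is the probability that $X_i>y_i$ for $i\le2k$ and $X_i>z$ for the other $q$ bids.

Cap every bid at $X_{2k+1:n}$. The event, whether stated for the original or the capped bids, implies $X_{2k+1:n}>z$. In that case capping moves no bid across any of the thresholds. So the two events coincide.

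The capped bids are exchangeable, and their ordered values are functions of the observed order statistics. Averaging the indicator of the event over permutations therefore expresses (1) as the expectation of a known function of the data.

(ii) For $p=F(y)$, expression (2) is the probability that $a$ specified bids are at most $x$, one specified bid is at most $y$, and the other $q$ exceed $z$. For $p=1$, omit the middle condition.

Move each bid to the nearest point of $[X_{a:n},X_{a+2:n}]$. Either version of the event implies $X_{a:n}\le x\le z<X_{a+2:n}$, and then no bid crosses a threshold. Conclude as in (i). ∎

### S.1.3 Proof of Lemma 2

Put $e=S(c)$, $\nu=e^qP$ and $\nu'=e^qP'$. Write $\nu[\cdot]$ and $\nu'[\cdot]$ for integrals. Both measures are carried by $\{e>0\}$. For $z>c$, put
$$\rho=S_c(z)=S(z)/e\in[0,1],\qquad w=\rho^q.$$
Then $w\nu=S(z)^qP$ and $w\nu'=S(z)^qP'$.

**Step 1: an isometry.** By (1) with $z=c$, we have $\nu[p^2]=\nu'[p^2]$ for $p\in\mathcal P_k(c)$. By (b), these polynomials are dense in $L^2(\nu)$. So there is a linear isometry $U:L^2(\nu)\to L^2(\nu')$ with $Up=p$ for all $p\in\mathcal P_k(c)$. In particular, $Ue=e$.

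Fix $z>c$. Call a bounded Borel function $g$ on $\mathcal S$ *admissible* if
$$\nu'[w(g-U\varphi)^2]=\nu[w(g-\varphi)^2]\quad\text{for all }\varphi\in L^2(\nu).\tag{S2}$$
Both $g=0$ and $g=S(z)$ are admissible. Indeed, (S2) follows from (1) when $\varphi\in\mathcal P_k(c)$, and both sides are continuous in $\varphi$. Any bounded $g$ with $Ug=g$ is also admissible, by the case $g=0$ applied to $\varphi-g$.

**Step 2: a nonnegative gap.** For $s>0$, let $h_s(w)=sw/(s+w)$ and $\varphi_s=gw/(s+w)$. Completing the square gives the pointwise identity
$$w(g-\varphi)^2+s\varphi^2=g^2h_s(w)+(s+w)(\varphi-\varphi_s)^2.$$
Integrate it under $\nu$ with $\varphi=\varphi_s$, and under $\nu'$ with $\varphi=U\varphi_s$. If $g$ is admissible, the two left-hand sides are equal, by (S2) and the isometry. Therefore
$$\nu[g^2h_s(w)]-\nu'[g^2h_s(w)]=\nu'\big[(s+w)(U\varphi_s-\varphi_s)^2\big]\ge0.\tag{S3}$$

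**Step 3: the gap closes.** Since $q\ge2$, a change of variables gives
$$\int_0^\infty h_s(w)\,s^{-1-1/q}\,ds=\kappa\,w^{1-1/q}=\kappa\,\rho^{q-1},$$
where $0<\kappa<\infty$. Take $g=S(z)$ in (S3) and integrate against $s^{-1-1/q}ds$. The left-hand side becomes
$$\kappa\big\{E[S(c)S(z)^{q+1}]-E'[S(c)S(z)^{q+1}]\big\}.$$
This is zero by (1), because $S(c)S(z)\in\mathcal P_2(z)$. The left-hand side of (S3) is nonnegative and continuous in $s$, so it vanishes for every $s>0$.

A finite signed measure on $[0,1]$ that annihilates $1/(s+w)$ for all $s>0$ is zero, as an expansion in powers of $1/s$ shows. Since $g^2h_s(w)=s\,e^2\rho^2w/(s+w)$, the distributions of $w$ under $e^2\nu$ and $e^2\nu'$ agree on $(0,1]$. Their total masses also agree, because $Ue=e$. Hence
$$\nu[e^2h_s(w)]=\nu'[e^2h_s(w)]\quad\text{for all }s>0.\tag{S4}$$

**Step 4: $U$ preserves functions of the tail.** Call a Borel set $A$ *fixed* if $U(e1_A)=e1_A$. The whole space is fixed, and so is the complement of a fixed set.

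Let $A$ be fixed, and apply (S3) to $g=e1_A$ and to $g=e1_{A^c}$. The two gaps are nonnegative and, by (S4), sum to zero. So both vanish, and
$$U\big(e1_A\psi(w)\big)=e1_A\psi(w)\tag{S5}$$
holds for $\psi(w)=w/(s+w)$. It also holds for $\psi=1$, and hence for $\psi(w)=1/(s+w)$.

The functions $1/(s+w)$ span a dense subspace of $C[0,1]$, by the uniqueness fact in Step 3. Moreover, (S5) is preserved under bounded pointwise limits. So (S5) holds for every bounded Borel $\psi$. In particular, $A\cap\{S_c(z)\in B\}$ is fixed for every Borel $B$.

Since $z>c$ was arbitrary, induction shows that every set $\bigcap_{j\le J}\{S_c(z_j)\in B_j\}$ is fixed. The fixed sets form a Dynkin system, so every event determined by $S_c$ is fixed. By linearity and truncation,
$$U\big(e\,\varphi(S_c)\big)=e\,\varphi(S_c)\quad\text{whenever }e\,\varphi(S_c)\in L^2(\nu).\tag{S6}$$
Taking norms with $\varphi$ an indicator shows that $S_c$ has the same distribution under $e^2\nu$ and $e^2\nu'$.

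**Step 5: conclusion.** We may assume that $\Phi$ takes values in $\{S:S(c)>0\}$. For $y\le c$, put
$$\varphi_y(S_c)=\frac{\Phi(S_c)(y)}{\Phi(S_c)(c)}.$$
By (c), $S(y)=e\,\varphi_y(S_c)$ holds $\nu$-almost everywhere. Apply $U$, which fixes $S(y)$, and use (S6). The same equation then holds $\nu'$-almost everywhere.

The case $y<0$ gives $e=\Phi(S_c)(c)$. So under both measures, $S(y)=\Phi(S_c)(y)$ for $y\le c$ and $S(z)=\Phi(S_c)(c)\,S_c(z)$ for $z>c$. Using rational arguments and right-continuity, $S$ is the same function of $S_c$ under both.

By Step 4, $e^2\nu=e^2\nu'$. Thus $P=P'$ on $\{S(c)>0\}$, which carries all the mass of $P$. Taking $z<0$ and $p=1$ in (1) shows that the total masses agree. Hence $P'=P$. ∎

### S.1.4 Proof of Theorem 1

Put $q=n-2k\ge2$. By Lemma 1(i), any rival matches (1). We verify the hypotheses of Lemma 2.

Condition (a) is part of Assumption 2. For (b), suppose $h\in L^2(P)$ is orthogonal to $\mathcal P_k(c)$. Assumption 2 applied to $g=h\,S(c_0)^k$ gives $h=0$.

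For (c), we use the Lusin–Souslin theorem: an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse (Kechris, 1995, Section 15.A). Assumption 3 then provides $\Phi$. ∎

### S.1.5 Proof of Theorem 2

Let $P'$ be a rival satisfying Assumption 4. Choose a Borel map $\Phi$ with $S=\Phi(S_c)$ almost surely under $P$. We may take all of its values to be continuous on $\mathbb R$ and positive at $c$.

**Step 1: reduction to a known number of bidders.** Fix $x\in(0,c_0]$. The event $\{Y_L\le x<Y_{L-1}\}$ is observed. It says that exactly $L-1$ bids exceed $x$, so its probability given $(S,N)$ is
$$\pi_x=\binom N{L-1}F(x)^{N-L+1}S(x)^{L-1}.$$
Given this event and $(S,N)$, the $L-1=2k+q$ bids above $x$ are i.i.d. with survival function $S_x$. Their $2k+1$ lowest values are $Y_{L-1},\dots,Y_q$, all of which are observed.

Define $P_x(A)=E[\pi_x1_A(S_x)]$, and define $P'_x$ likewise. By Lemma 1(i), these two finite measures have the same moments (1).

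The measure $P_x$ satisfies (a). It satisfies (c) because $(S_x)_c=S_c$, so that $S_x=(\Phi(S_c))_x$ is a function of its own tail.

For (b), let $h\in L^2(P_x)$ be orthogonal to $\mathcal P_k(c)$. The function
$$g(S)=E[\pi_x\mid S]\;h(S_x)\,\{S(c_0)/S(x)\}^k$$
is integrable and satisfies the equation in Assumption 2. So $g=0$, and $h=0$ holds $P_x$-almost everywhere. Lemma 2 now gives $P_x=P'_x$.

**Step 2: recovering $S$.** By Assumption 4, $\pi_x>0$ whenever $S(x)>0$. Hence the following holds $P'$-almost surely, simultaneously for all rational $x\in(0,c_0]$ with $S(x)>0$:
$$S(c)>0\quad\text{and}\quad S_x=(\Phi(S_c))_x.$$
Let $x\downarrow0$. By continuity, both $S(x)$ and $\Phi(S_c)(x)$ tend to one. Therefore $S=\Phi(S_c)$ holds $P'$-almost surely.

Thus $S$ is the same function of $S_x$ under both models. Since $P_x=P'_x$,
$$E[\pi_x1_A(S)]=E'[\pi_x1_A(S)]\quad\text{for all Borel $A$ and all }x\in(0,c_0].\tag{S7}$$

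**Step 3: recovering $N$.** Let $\lambda$ be the sum of the two laws of $S$. Let $p_n,p'_n\in[0,1]$ be the $\lambda$-densities of $P(S\in\cdot\,,N=n)$ and $P'(S\in\cdot\,,N=n)$. Use (S7) and divide by $S(x)^{L-1}>0$. For $\lambda$-almost every $S$ and all rational $x\in(0,c_0]$,
$$\sum_{n\ge L}\binom n{L-1}\{p_n(S)-p'_n(S)\}\,F(x)^{n-L+1}=0.$$
This power series converges on $(-1,1)$. Its zeros $F(x)>0$ accumulate at $0$, so all of its coefficients vanish. Hence $P=P'$. ∎

### S.1.6 Proof of Theorem 3

Suppose we observe $X_{a:n},X_{a+1:n},X_{a+2:n}$, and put $q=n-a-1\ge2$. Let $P'$ be a regular rival, so that (2) is matched. All remainder terms below are uniform over types in both models, because the densities are bounded.

**Step 1: the contrasts also converge in the rival.** Fix $t$ as in Assumption 5 and a contrast $\ell$ of width $\delta$. Put $\bar t=t+\delta$ and $W=F(t)^aS(\bar t)^{q-1}$. For $t\le y\le z\le\bar t$, Taylor's formula gives
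$$\frac{S(y)^{q+1}}{q+1}-S(y)S(z)^q+\frac{q\,S(z)^{q+1}}{q+1}=\frac q2\,S(\bar t)^{q-1}\{F(y)-F(z)\}^2+O(\delta^3).$$
After multiplication by $F(t)^a$, each term on the left has the form (2). So $E[W\{F(y)-F(z)\}^2]$ is matched up to $O(\delta^3)$.

Because $\sum_i\gamma_i=0$,
$$\ell^2=-\frac12\sum_{i,j}\gamma_i\gamma_j\{F(x_i)-F(x_j)\}^2.$$
Hence $E[W\ell^2]$ is matched up to $O(\Gamma^2\delta^3)$. The expectations $E[W\ell S(\bar t)]$ and $E[WS(\bar t)^2]$ have the form (2) and are matched exactly. Therefore
$$E'[W\{\ell-S(\bar t)\}^2]=E[W\{\ell-S(\bar t)\}^2]+O(\Gamma^2\delta^3).$$
Along the sequence in Assumption 5, the right-hand side tends to zero. By regularity, $W$ stays bounded away from zero. So $\ell_j\to S(t)$ in $L^2(P')$ as well.

**Step 2: lowering the exponent.** Suppose that (2) is matched with an exponent $r\ge1$ in place of $a$. Fix $t<y\le z$ and $p\in\{1,F(y)\}$. For a contrast with $t+\delta\le y$,
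$$\sum_i\gamma_iF(x_i)^r=rF(t)^{r-1}\ell+O(\Gamma\delta^2).$$
Multiply by $p\,S(z)^q$ and take expectations. The left-hand side is matched. Along the sequence in Assumption 5, $\Gamma_j\delta_j^2\to0$ and $\ell_j\to S(t)$ in both models. So $E[F(t)^{r-1}S(t)\,p\,S(z)^q]$ is matched.

Adding the matched quantity $E[F(t)^r\,p\,S(z)^q]$ shows that $E[F(t)^{r-1}p\,S(z)^q]$ is matched. The points $t$ are dense and $F$ is continuous, so (2) is matched with exponent $r-1$.

By induction, (2) is matched with exponents $1$ and $0$. These moments span the moments (1) with $k=1$. The hypotheses of Lemma 2 were verified in S.1.4, so $P'=P$.

**Step 3: genericity.** Fix a rational $t\in(0,1)$, a polynomial $\psi(\tau)$ with rational coefficients, and $i\ge1$. Consider the continuous densities that admit a contrast at $t$ with
$$\delta<1/i,\qquad\Gamma^2\delta^3<1/i,\qquad\sup_\tau|\ell-\psi|<1/i.$$
They form an open set.

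To see that it is dense, fix a small $\varepsilon>0$. On $[t,t+\delta]$, subtract $\varepsilon\psi(\tau)\sin\{2\pi(y-t)/\delta\}$ from $f$. The result is a positive continuous conditional density within $\varepsilon\sup|\psi|$ of $f$. For this density, take
$$\ell=\frac{\pi}{2\varepsilon\delta}\{F(t+\delta)-2F(t+\delta/2)+F(t)\}.$$
The sine term contributes exactly $\psi$. The original $f$ contributes $o(1)$ as $\delta\to0$, by uniform continuity. Finally, $\Gamma^2\delta^3=4\pi^2\delta/\varepsilon^2\to0$.

On the intersection of these sets, every continuous function of $\tau$ is a uniform limit of such contrasts at each rational $t$. This includes $S(t\mid\tau)$, so Assumption 5 holds for every law of $\mathtt T$. Intersect with the residual set of Proposition 1(iii) for $j=0$. Steps 1 and 2 then cover every triple that excludes the highest bid, and the reflected Theorem 1 covers the top three. ∎

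### S.1.7 Proof of Theorem 4

(i) Put $J=2k+1$ and fix $0<c_0<c<1$. Choose small nonzero smooth functions $b_1,\dots,b_{2J}$ with disjoint supports, the first $J$ inside $(c_0,c)$ and the rest inside $(c,1)$. For $\xi\in\{-1,1\}^J$, let
$$F_\xi(x)=x+\sum_{i=1}^J\xi_i\{b_i(x)+b_{J+i}(x)\}.$$
Let $P_+$ and $P_-$ be uniform on the sets where $\prod_i\xi_i=1$ and $\prod_i\xi_i=-1$, respectively.

Under either law, any $2k$ coordinates of $\xi$ are independent fair signs. The joint distribution function of $2k$ order statistics at $(x_1,\dots,x_{2k})$ is the expectation of a polynomial in $F_\xi(x_1),\dots,F_\xi(x_{2k})$. That polynomial involves at most $2k$ signs, so the two models are observationally equivalent.

Both models satisfy Assumption 3, because the upper tail reveals $\xi$. The products in Assumption 2 span all monomials $\prod_{i\in A}\xi_i$ with $|A|\le k$. On either support, the monomial of $A$ equals that of its complement up to a constant sign, and one of the two sets has at most $k$ elements. So these products span all functions of the type, and Assumption 2 holds.

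(ii) We use divided differences, in the spirit of the lower bounds of Vandermeulen and Scott (2019). For $u\in(0,1)$, let $F_u(x)=(1+u)x-ux^2$, with density $f_u$. Choose $0<u_0<\dots<u_{2k+2}<1$ and put $\omega_i=\prod_{l\ne i}|u_i-u_l|^{-1}$. Then
$$\sum_{i\text{ odd}}\omega_iQ(u_i)=\sum_{i\text{ even}}\omega_iQ(u_i)\quad\text{for every polynomial $Q$ of degree at most }2k+1.\tag{S8}$$

Let $P$ put mass proportional to $\omega_i$ on the $k+1$ odd nodes, and let $P'$ do the same on the even nodes. The conditional density of $n\le2k+1$ bids is a polynomial of degree at most $n$ in $u$. By (S8), $P'$ is a rival. Since $S_u(x)=(1-x)(1-ux)$, Proposition 1(i) shows that $P$ satisfies Assumptions 2 and 3 with order $k$.

(iii) Keep the same types and put $L'=2k+2$. The inverse of $F_u$ is
$$F_u^{-1}(v)=\frac{1+u-\sqrt{(1+u)^2-4uv}}{2u}.$$
Its power series has no constant term, positive coefficients, and radius of convergence $(1+u)^2/(4u)>1$. Squaring it gives $x^2=\sum_{j\ge2}\alpha_j(u)F_u(x)^j$ with $\alpha_j(u)>0$. Differentiation yields
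$$2x=\sum_{j\ge2}j\,\alpha_j(u)\,F_u(x)^{j-1}f_u(x).\tag{S9}$$

For $j\ge2$ and $N=L'+j-1$, give the pair $(u_i,N)$ the mass
$$\omega_i\;j\,\alpha_j(u_i)\,\frac{(N-L')!}{N!}.$$
Use the odd nodes for $P$ and the even nodes for $P'$. Both total masses are finite, and $N\ge2k+3$.

Given $(u,N)$, the density of $(Y_2,\dots,Y_{L'})$ at $y_2>\dots>y_{L'}$ is
$$\frac{N!}{(N-L')!}\,F_u(y_{L'})^{N-L'}f_u(y_{L'})\;S_u(y_2)\prod_{l=2}^{L'-1}f_u(y_l).$$
Summing over $N$ with (S9), the unnormalized density of the data is
$$2y_{L'}\sum_i\omega_i\,S_{u_i}(y_2)\prod_{l=2}^{L'-1}f_{u_i}(y_l).$$
The factor multiplying $\omega_i$ is a polynomial of degree at most $2k+1$ in $u_i$. By (S8), the sums over odd and even nodes agree.

Integrating shows that the two total masses agree as well. After normalization, $P'$ is a rival of $P$. Both satisfy Assumption 4, and $P$ satisfies Assumptions 2 and 3 as in (ii). ∎

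## S.2 Properties of the Estimator

**Proof of Theorem 5.** At each point, $\widehat H_m$ is an average of $m$ independent indicators with mean $H_{P_0}$. So $E\|\widehat H_m-H_{P_0}\|^2\le1/(4m)$, and Markov's inequality gives the coverage statement.

The law of the observed order statistics is weakly continuous in $(S,N)$, and hence in $P$. Weak convergence implies almost everywhere convergence of distribution functions. So $P\mapsto H_P$ is continuous into $L^2$, and $\widehat P_m$ exists. By right-continuity, $\|H_P-H_{P_0}\|=0$ only if $P$ and $P_0$ are observationally equivalent.

Suppose $P_0$ is identified within $\mathcal M$, and let $G$ be an open neighborhood of $P_0$. By compactness, $\|H_P-H_{P_0}\|$ is bounded away from zero on $\mathcal M\setminus G$. The Glivenko–Cantelli theorem gives $\|\widehat H_m-H_{P_0}\|\to0$ almost surely. Moreover,
$$\|H_{\widehat P_m}-H_{P_0}\|\le2\|\widehat H_m-H_{P_0}\|,$$
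and every $P\in\mathcal C_m$ satisfies
$$\|H_P-H_{P_0}\|\le(4\alpha m)^{-1/2}+\|\widehat H_m-H_{P_0}\|.$$
Hence $\widehat P_m\in G$ and $\mathcal C_m\subset G$ for all large $m$. ∎
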